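\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Radon transforms with fold blowdown singularities]{A short proof of $L^p$ regularity for Radon transforms with fold blowdown singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bentsen's theorem that averages over curves in a three-dimensional manifold gain $1/p$ derivatives in $L^p$, $p>4$, when the canonical relation has a fold on the left and a blowdown on the right. One change of coordinates turns the curves into the $1$-jets of a family of plane curves. After that, the proof needs only one integration by parts lemma and the Bourgain--Demeter decoupling inequality for a fixed cone.
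\end{abstract}
\maketitle

\section{Introduction}

The X-ray transform assigns to a function on $\rr^3$ its integrals over lines. Lines depend on four parameters, and it is natural to keep only a three-parameter subfamily. Greenleaf and Uhlmann \cite{GrUh89} studied the subfamilies that are admissible in the sense of Gelfand and Graev. Under a curvature assumption, the restricted transform is then a Fourier integral operator whose canonical relation has a fold on one side and a blowdown on the other. The $L^2$ theory of such operators can be found in \cite{GrUh90,GrSe94}.

A typical example is the adjoint restricted X-ray transform
\begin{equation}\label{model}
\cA f(x)=\int f\big(x_1-x_3t,\,x_2-x_3g(t),\,t\big)\chi(x,t)\,dt,\qquad g''\neq0 .
\end{equation}
Pramanik and Seeger \cite{PrSe06} used Wolff's decoupling inequality \cite{Wo00} to show that $\cA$ maps $L^p$ to the Sobolev space $L^p_{1/p}$ for large $p$. With the sharp inequality of Bourgain and Demeter \cite{BoDe15}, their argument covers all $p>4$. The same gain holds for curves with curvature and torsion \cite{PrSe07}, for variable families of curves with two-sided folds \cite{PrSe19}, and for certain curves in the Heisenberg group \cite{Be19}. Bentsen \cite{Be21} proved the general result for a fold and a blowdown, which we now state.

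Let $\Omega_L,\Omega_R$ be three-dimensional manifolds. Let $\cM\subset\Omega_L\times\Omega_R$ be a four-dimensional submanifold whose projections to both factors are submersions. The sections $\cM_x=\{y:(x,y)\in\cM\}$ are curves, with arclength measures $d\sigma_x$. For $\chi\in C_c^\infty(\Omega_L\times\Omega_R)$ put
\[
\cR f(x)=\int_{\cM_x}f(y)\chi(x,y)\,d\sigma_x(y).
\]
The canonical relation of $\cR$ is the twisted conormal bundle $\cC=(N^*\cM)'$, with the zero section removed. It has projections $\pi_L:\cC\to T^*\Omega_L$, $\pi_R:\cC\to T^*\Omega_R$ and $\varpi:\cC\to\cM$. The maps $\pi_L$ and $\pi_R$ have the same set $\cL$ of critical points.

\begin{defn}
Let $F$ be a smooth map between manifolds of equal dimension. Suppose that $dF$ has corank at most one and that $\det dF$ vanishes simply, so that the critical set $\cL$ is a hypersurface. Then $F$ has \textbf{Whitney folds} if $\ker dF$ is transversal to $\cL$ at every point of $\cL$. It is a \textbf{blowdown} if $\ker dF$ is tangent to $\cL$ at every point of $\cL$.
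\end{defn}

\begin{thm}[Bentsen \cite{Be21}]\label{main}
Suppose that the only singularities of $\pi_L$ are Whitney folds, that $\pi_R$ is a blowdown, and that $\varpi|_\cL:\cL\to\cM$ is a submersion. Then for $4<p<\infty$ the operator $\cR$ extends to a continuous map
\[
\cR:L^p_{\rm comp}(\Omega_R)\to L^p_{1/p,{\rm loc}}(\Omega_L).
\]
\end{thm}

The only earlier proof that we know is that of \cite{Be21}; see also the thesis \cite{BeTh}. At each decoupling step, that proof cuts $\Omega_L$ into small boxes, changes both $x$ and $y$ nonlinearly for each box, and uses Taylor expansions of high order. Its $L^2$ estimate rests on an almost orthogonality argument and on the theorem of \cite{GrSe94}. It concludes with a Calder\'on--Zygmund theorem from \cite{PrRoSe11}.

We avoid all of these steps by using the blowdown hypothesis once, at the start. It forces all the curves $\cM_x$ to be tangent to one plane field, and the fold hypothesis makes this plane field a contact structure. In suitable coordinates, therefore,
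\begin{equation}\label{jet}
\cM_x=\big\{(\phi(x,t),\phi_t(x,t),t)\big\},\qquad \det(\phi_x,\phi_{xt},\phi_{xtt})\neq0 .
\end{equation}
This has two consequences. The decomposition by distance to $\cL$ becomes an ordinary Littlewood--Paley decomposition of $f$. Also, the $2$-jet of $\phi(x,\cdot)$ at any one time is a coordinate system on the whole $x$-patch, in which every curve is a parabola up to a cubic error. Both the $L^2$ estimate and the frequency localization needed for decoupling follow from this in a few lines. Apart from textbook facts, the only result we quote is the cone decoupling theorem of \cite{BoDe15}.

Much of the strategy is borrowed. The decomposition by distance to $\cL$ is due to Phong and Stein \cite{PhSt91}. Combining $L^2$, $L^\infty$ and decoupling bounds for the pieces is the method of \cite{PrSe06,PrSe07,PrSe19}, and we stop the decomposition at the same scale as \cite{Be21}. Decoupling by repeated Taylor approximation comes from \cite{PrSe07}; see also \cite{BoDe15} and, for variable coefficients, \cite{BeHiSo20,PrSe19}. The idea behind our summation over frequencies is that of Pramanik, Rogers and Seeger \cite{PrRoSe11}. The coordinates in \eqref{jet} are Darboux coordinates, and the determinant condition is a form of Sogge's cinematic curvature \cite{So91}. The symplectic geometry of fold blowdown relations was studied in \cite{Gu89,GrUh90}. Our contribution is the reduction of Theorem \ref{main} to \eqref{jet} and the shorter analysis that it allows. We do not address the case $p=4$, or the conjecture in \cite{PrSe19} that no hypothesis on $\pi_R$ is needed.

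Section \ref{examples} gives examples of \eqref{jet}. Section \ref{setup} proves the normal form and the integration by parts lemma. In Section \ref{decomp} we reduce the estimate at one frequency to a decoupling inequality and an $L^2$ bound, which are proved in Sections \ref{decsec} and \ref{L2sec}. Section \ref{sobsec} sums over the frequencies.

\section{Some Examples}\label{examples}

These examples only illustrate the normal form and are not used later.

\subsection{A restricted X-ray transform}
For the operator \eqref{model}, use the coordinates $(y_2-g'(y_3)y_1,\,-g''(y_3)y_1,\,y_3)$. The curves then take the form \eqref{jet} with
\[
\phi(x,t)=x_2-g'(t)x_1+\big(tg'(t)-g(t)\big)x_3,\qquad \det(\phi_x,\phi_{xt},\phi_{xtt})=g''(t)^2 .
\]

\subsection{A curve in the Heisenberg group}
Give $\rr^3$ the product $x\odot y=x+y+\frac12(x_1y_2-x_2y_1)e_3$. Consider the curves $s\mapsto(s,s^2,s^3/6)^{-1}\odot x$, which are among those treated in \cite{Be19}. In the coordinates $(y_3+\frac12y_1y_2,\,y_2,\,y_1)$ they take the form \eqref{jet} with
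\[
\phi(x,t)=x_3+\tfrac12x_1x_2-x_2(x_1-t)+\tfrac13(x_1-t)^3 .
\]

\section{Initial Setup}\label{setup}

\subsection{The normal form}

\begin{prop}\label{normal}
Under the hypotheses of Theorem \ref{main}, near any $(x^\circ,y^\circ)\in\cM$ there are coordinates on $\Omega_R$ in which the curves $\cM_x$ have the form \eqref{jet}.
\end{prop}

\begin{proof}
Everything below is local. Write $y=(y',t)$ with $y'=(y_1,y_2)$, choosing $t$ so that it parametrizes $\cM_{x^\circ}$ and vanishes at $y^\circ$. Then $\cM=\{y'=S(x,t)\}$ with $S=(S^1,S^2)$. The projection $Y(x,t)=(S(x,t),t)$ of $\cM$ to $\Omega_R$ is a submersion, so $S^1_x$ and $S^2_x$ are linearly independent. The kernel of $dY$ is spanned by the vector field $V=\langle S^1_x\wedge S^2_x,\nabla_x\rangle$.

In the coordinates $(x,t,\tau)$ on $\cC$, where $\tau\in\rr^2\setminus0$, the projections are
\[
\pi_L=(x,\ \tau_1S^1_x+\tau_2S^2_x),\qquad \pi_R=(S,\ t,\ \tau,\ -\tau\cdot S_t).
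\]
Put $\Delta^i=VS^i_t=\det(S^1_x,S^2_x,S^i_{xt})$. Then $\det d\pi_L=\pm\tau\cdot\Delta$, so $\cL=\{\tau\cdot\Delta=0\}$. On $\cL$ the field $V$ lies in $\ker d\pi_R$. We use the three hypotheses in turn.

\emph{The submersion.} We claim, as in \cite{PrSe19}, that $\Delta\neq0$. If $\Delta(x,t)=0$, then the two-dimensional fiber of $\varpi$ over $(x,t)$ lies in the five-dimensional manifold $\cL$. So $\varpi|_\cL$ has rank at most $3$ there, a contradiction. After exchanging $y_1$ and $y_2$ if necessary, we may assume that $\Delta^2\ne0$.

\emph{The blowdown.} Put $a=\Delta^1/\Delta^2$, so that $\cL=\{\tau_2+a\tau_1=0\}$. Since $V$ is tangent to $\cL$, we have $Va=0$. It follows that
\[
V(S^1_t-aS^2_t)=\Delta^1-a\Delta^2=0 .
\]
Functions annihilated by $V$ factor smoothly through $Y$. Hence there are smooth functions $\tilde a,\tilde b$ on $\Omega_R$ with
\[
a=\tilde a\circ Y,\qquad S^1_t-aS^2_t=\tilde b\circ Y .
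\]
Let $u$ solve the transport equation $u_{y_2}+\tilde a\,u_{y_1}=0$ with $u=y_1$ on $\{y_2=y_2^\circ\}$. Then $u_{y_1}\neq0$, and
\[
\partial_t(u\circ Y)=u_{y_1}(S^1_t-aS^2_t)+u_t=v\circ Y,\qquad\text{where } v=\tilde b\,u_{y_1}+u_t .
\]
Replace the coordinate $y_1$ by $u$, and keep the same notation in the new coordinates. We now have
\begin{equation}\label{ode}
S^1_t=v(S^1,S^2,t).
\end{equation}

\emph{The fold.} By \eqref{ode}, $S^1_{xt}=v_{y_1}S^1_x+v_{y_2}S^2_x$. Thus $\Delta^1=0$ and $\cL=\{\tau_2=0\}$. The same identity shows that at $\tau=(1,0)$ the vector $\partial_t-v_{y_1}\partial_{\tau_1}-v_{y_2}\partial_{\tau_2}$ lies in $\ker d\pi_L$. This vector must be transversal to $\cL$, so $v_{y_2}\neq0$. We can therefore replace the coordinate $y_2$ by $v$.

Now $S=(\phi,\phi_t)$ with $\phi=S^1$. Since $\Delta\ne0$ and $\Delta^1=0$, we have $\det(\phi_x,\phi_{xt},\phi_{xtt})=\Delta^2\neq0$.
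\end{proof}

\subsection{Integration by parts}
From now on we write
\[
S(x,t)=(\phi,\phi_t)(x,t),\qquad J_t(x)=(\phi,\phi_t,\phi_{tt})(x,t).
\]
By \eqref{jet} we may use $J_0$ as the coordinate system on $\Omega_L$, so that $J_0(x)=x$. Choose a small open ball $U$ centered at $x^\circ$ and a small compact interval $I_0$ centered at $0$. For $t\in I_0$ the maps $J_t:U\to J_t(U)$ are then diffeomorphisms, and they and their inverses have uniformly bounded derivatives of each order. Define
\[
\Gamma(\tau,s)=\big(\tau_1,\ \tau_2+s\tau_1,\ s\tau_2+\tfrac12s^2\tau_1\big).
\]

\begin{lem}\label{ibp}
There is a constant $C_0\ge1$ with the following property. Let $b,t\in I_0$, $s=t-b$, $\tau\in\rr^2$ and $\xi\in\rr^3$, and suppose that
\begin{equation}\label{far}
|\xi-\Gamma(\tau,s)|\ge C_0\big(|\tau_1||s|^3+|\tau_2|s^2\big).
\end{equation}
Then for all $a\in C_c^\infty(U)$ and all $N$,
\[
\Big|\int e^{i(\tau\cdot S(x,t)-\xi\cdot J_b(x))}a(x)\,dx\Big|\le C_N\|a\|_{C^N}\big(1+|\xi-\Gamma(\tau,s)|\big)^{-N}.
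\]
\end{lem}

\begin{proof}
Expand $\phi(x,t)$ to second order and $\phi_t(x,t)$ to first order about $t=b$. This gives
\[
\tau\cdot S(x,t)=\Gamma(\tau,s)\cdot J_b(x)+E(x),\qquad |\partial_x^\alpha E|\le C_\alpha\big(|\tau_1||s|^3+|\tau_2|s^2\big).
\]
So the phase is $(\Gamma-\xi)\cdot J_b+E$. If $C_0$ is large, \eqref{far} implies that its gradient has length at least $c|\xi-\Gamma|$ and that each of its derivatives is $O(|\xi-\Gamma|)$. If $|\xi-\Gamma|\ge1$, integrate by parts $N$ times. Otherwise the bound is trivial.
\end{proof}

Shrinking $I_0$ does not affect $C_0$, so we may assume that $|I_0|\le(100C_0)^{-1}$. The spaces in Theorem \ref{main} are invariant under changes of coordinates. By a partition of unity it is therefore enough to treat
\begin{equation}\label{local}
\cR f(x)=\int_{I_0}f(S(x,t),t)\chi(x,t)\,dt,\qquad \chi\in C_c^\infty(U\times I_0).
\end{equation}
Only the values of $f$ near $y^\circ$ occur here. We may thus cut $f$ off and extend it periodically in $y'$. Then $f$ is a function on $\TT^2\times I_0$, where $\TT=\rr/2\pi\zz$, and all its norms are taken on this set. We must prove that
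\begin{equation}\label{goal}
\|(1-\Delta_x)^{1/(2p)}\cR f\|_{L^p(\rr^3)}\lesssim\|f\|_p,\qquad 4<p<\infty ,
\end{equation}
where $\Delta_x$ is the Laplacian. Implicit constants may depend on $\phi$, $\chi$, the Lebesgue exponents and the parameter $\eps$ below, but not on functions $f$, scales or intervals.

\section{Initial Decomposition}\label{decomp}

Let $\hat f(\tau,t)$, $\tau\in\zz^2$, be the Fourier coefficients of $f(\cdot,t)$. For $m\in C_c^\infty(\rr^2)$, the multiplier $m(D')$ acts on $f(\cdot,t)$ by convolution over $\rr^2$ with $\check m$, and
\begin{equation}\label{series}
\cR\,m(D')f(x)=\int_{I_0}\sum_{\tau\in\zz^2}m(\tau)\hat f(\tau,t)\,e^{i\tau\cdot S(x,t)}\chi(x,t)\,dt .
\end{equation}

Fix an even smooth function $\psi$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. For $k\geq1$ let
\[
\beta_k(\tau)=\psi(2^{1-k}|\tau|)-\psi(2^{2-k}|\tau|),\qquad \cR_k=\cR\,\beta_k(D').
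\]
Then $\sum_{k\ge1}\beta_k=1$ on $\zz^2\setminus0$. The main estimate is the following.

\begin{prop}\label{single}
For $4<p<\infty$ we have $\|\cR_k\|_{L^p\to L^p}\lesssim2^{-k/p}$.
\end{prop}

Since $\cL=\{\tau_2=0\}$, we decompose further according to the size of $\tau_2$. Fix $0<\eps<1$ and let $\ell_0=\lfloor k/(2+\eps)\rfloor$. For $0\le\ell\le\ell_0$ we always write
\[
\lambda=2^k,\qquad\delta=2^{-\ell}.
\]
The choice of $\ell_0$ gives
\begin{equation}\label{scales}
\lambda\delta^2\ge\lambda^{\eps/(2+\eps)}\quad\text{for }\ell\le\ell_0,\qquad\qquad \lambda\delta^2\lesssim\delta^{-\eps}\quad\text{for }\ell=\ell_0 .
\end{equation}
Put $\cR_{k,\ell}=\cR\,m_{k,\ell}(D')$, where
\[
m_{k,\ell}(\tau)=\beta_k(\tau)\cdot
\begin{cases}
\psi(\tau_2/(\lambda\delta))-\psi(2\tau_2/(\lambda\delta)),&\ell<\ell_0,\\
\psi(\tau_2/(\lambda\delta)),&\ell=\ell_0 .
\end{cases}
\]
Then $\cR_k=\sum_{\ell=0}^{\ell_0}\cR_{k,\ell}$. On the support of $m_{k,\ell}$ we have
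\begin{equation}\label{support}
\lambda/4\le|\tau|\le\lambda,\qquad|\tau_2|\le2\lambda\delta,\qquad\text{and}\qquad|\tau_2|\ge\lambda\delta/2\ \text{ if }\ell<\ell_0 .
\end{equation}

For an interval $I\subset I_0$ write $f_I(y',t)=f(y',t)\one_I(t)$. The change of variables $z=J_t(x)$ shows that $\|f(S(\cdot,t),t)\|_{L^p(U)}\lesssim\|f(\cdot,t)\|_{L^p(\TT^2)}$. Moreover $\|\check m_{k,\ell}\|_1\lesssim1$. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{trivial}
\|\cR_{k,\ell}f_I\|_p\lesssim|I|^{1-1/p}\|f_I\|_p,\qquad1\le p\le\infty .
\end{equation}
The same bound holds for $\cR_k$ and for $\cR$. We need two further estimates.

\begin{prop}\label{L2}
If $\ell<\ell_0$ and $|I|\le\delta$, then $\|\cR_{k,\ell}f_I\|_2\lesssim(\lambda\delta)^{-1/2}\|f_I\|_2$.
\end{prop}

For fixed $k,\ell,p$ and for $0<h\le1$, define
\[
K(h)=\lambda^{-1}+\sup\big\{\|\cR_{k,\ell}f_I\|_p\ :\ I\subset I_0,\ |I|\le h,\ \|f\|_p\le1\big\}.
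\]
The term $\lambda^{-1}$ is included to absorb errors.

\begin{prop}\label{decoupling}
If $2\le p\le6$ and $\ell\le\ell_0$, then $K(1)\lesssim\delta^{-(1/2-1/p+2\eps)}K(\delta)$.
\end{prop}

\begin{proof}[Proof that Propositions \ref{L2} and \ref{decoupling} imply Proposition \ref{single}]
First let $4<p\le6$. We claim that
\begin{equation}\label{bottom}
K(\delta)\lesssim\lambda^{-1/p}\delta^{1-3/p-\eps}.
\end{equation}
The term $\lambda^{-1}$ obeys this bound, because $\lambda^{-1}\le\lambda^{-1/p}\lambda^{-1/2}\le\lambda^{-1/p}\delta$. For $\ell<\ell_0$, interpolation between Proposition \ref{L2} and the case $p=\infty$ of \eqref{trivial} bounds the supremum by $C(\lambda\delta)^{-1/p}\delta^{1-2/p}$. For $\ell=\ell_0$, the estimate \eqref{trivial} bounds it by
\[
C\delta^{1-1/p}=C\lambda^{-1/p}\delta^{1-3/p}(\lambda\delta^2)^{1/p},
\]
and we apply \eqref{scales}. This proves \eqref{bottom}. Proposition \ref{decoupling} now gives
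\[
\|\cR_{k,\ell}\|_{L^p\to L^p}\le K(1)\lesssim2^{-k/p}\,2^{-\ell(1/2-2/p-3\eps)} .
\]
Since $p>4$, we can choose $\eps$ so small that this is summable in $\ell$. For $p>6$, interpolate the result for $p=6$ with $\|\cR_k\|_{L^\infty\to L^\infty}\lesssim1$.
\end{proof}

\section{Decoupling}\label{decsec}

For $A\ge1$, $0\le s\le1$ and $0<\sigma\le1$, let $\Pi_{A,s}(\sigma)$ be the set of $\xi\in\rr^3$ with
\[
A^{-1}\le|\xi_1|\le A,\qquad|\xi_2-s\xi_1|\le A\sigma,\qquad|\xi_3-s\xi_2+\tfrac12s^2\xi_1|\le A\sigma^2 .
\]
These are the usual plates tangent to the cone $\{2\xi_1\xi_3=\xi_2^2\}$ along the line through $(1,s,s^2/2)$. This cone is a linear image of the light cone, and we use the Bourgain--Demeter theorem in the following standard form.

\begin{thm}[{\cite[Theorem 1.2]{BoDe15}}]\label{BD}
Let $2\le p\le6$, $A\ge1$ and $\eps>0$. Let $\lambda>0$ and $0<\sigma\le1$. Suppose that, for integers $0\le\nu\le1/\sigma$, the functions $g_\nu\in L^p(\rr^3)$ have Fourier support in $\lambda\Pi_{A,\nu\sigma}(\sigma)$. Then
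\[
\Big\|\sum_\nu g_\nu\Big\|_p\le C(\eps,A)\,\sigma^{-\eps}\Big(\sum_\nu\|g_\nu\|_p^2\Big)^{1/2}.
\]
\end{thm}

\subsection{One step}
Put $\kappa=\frac12-\frac1p+\eps$.

\begin{lem}\label{step}
Let $2\le p\le6$, $0<h\le1$ and $\sigma=h^{3/2}$. If $\sigma\ge\delta$, then $K(h)\lesssim(h/\sigma)^\kappa K(\sigma)$.
\end{lem}

\begin{proof}
Let $A=16C_0$. If $\sigma>1/A$, the lemma follows from the triangle inequality. So assume that $\sigma\le1/A$. Then $\delta\le1/16$, and \eqref{support} gives
\[
\lambda/8\le|\tau_1|\le\lambda,\qquad|\tau_2|\le2\lambda\sigma\qquad\text{on the support of }m_{k,\ell}.
\]
Let $\|f\|_p\le1$, and let $I\subset I_0$ have length at most $h$ and left endpoint $b$. For $0\le\nu\le h/\sigma$ put
\[
I_\nu=I\cap[b+\nu\sigma,\,b+(\nu+1)\sigma),\qquad G_\nu=(\cR_{k,\ell}f_{I_\nu})\circ J_b^{-1},\qquad\Pi_\nu=\lambda\Pi_{A,\nu\sigma}(\sigma),
\]
where $G_\nu$ is extended by zero outside $J_b(U)$. Composition with $J_b$ changes $L^p$ norms only by bounded factors.

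We first show that $\widehat{G_\nu}$ is negligible outside $\Pi_\nu$. By \eqref{series},
\begin{equation}\label{Ghat}
\widehat{G_\nu}(\xi)=\int_{I_\nu}\sum_\tau m_{k,\ell}(\tau)\hat f(\tau,t)\int e^{i(\tau\cdot S(x,t)-\xi\cdot J_b(x))}\chi(x,t)|\det dJ_b(x)|\,dx\,dt .
\end{equation}
Fix $\tau$ in the support of $m_{k,\ell}$ and $t\in I_\nu$. Write $s=t-b$, $s_\nu=\nu\sigma$ and $\Gamma=\Gamma(\tau,s)$. Then $\Gamma_1=\tau_1$, and since $|s-s_\nu|\le\sigma$,
\begin{align*}
|\Gamma_2-s_\nu\Gamma_1|&=|\tau_2+(s-s_\nu)\tau_1|\le3\lambda\sigma,\\
|\Gamma_3-s_\nu\Gamma_2+\tfrac12s_\nu^2\Gamma_1|&=|(s-s_\nu)\tau_2+\tfrac12(s-s_\nu)^2\tau_1|\le3\lambda\sigma^2 .
\end{align*}
Hence $\Pi_\nu$ contains the ball with center $\Gamma$ and radius $R=3C_0\lambda\sigma^2$; note that $R\le\lambda/16$. On the other hand, $0\le s\le h$ and $h^3=\sigma^2$, so
\[
C_0\big(|\tau_1|s^3+|\tau_2|s^2\big)\le C_0\lambda(h^3+2\sigma h^2)\le R .
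\]
Thus \eqref{far} holds for every $\xi\notin\Pi_\nu$. By Lemma \ref{ibp}, the inner integral in \eqref{Ghat} has norm $O_N(R^{3-N})$ in $L^{p'}(\rr^3\setminus\Pi_\nu)$.

Define $g_\nu$ by $\widehat{g_\nu}=\one_{\Pi_\nu}\widehat{G_\nu}$. The sum in \eqref{Ghat} has $O(\lambda^2)$ terms, and $|\hat f(\tau,t)|\le\|f(\cdot,t)\|_1$. By \eqref{scales} we have $R\ge\lambda^{\eps/(2+\eps)}$. So for $N$ large in terms of $\eps$, the Hausdorff--Young inequality gives
\begin{equation}\label{tails}
\sum_\nu\|G_\nu-g_\nu\|_p\lesssim\lambda^2R^{3-N}\|f\|_1\lesssim\lambda^{-1}.
\end{equation}

Now apply Theorem \ref{BD} with $\eps/3$ in place of $\eps$, noting that $\sigma^{-\eps/3}=(h/\sigma)^\eps$. There are at most $2h/\sigma$ values of $\nu$, so H\"older's inequality gives
\[
\Big\|\sum_\nu g_\nu\Big\|_p\lesssim(h/\sigma)^\kappa\Big(\sum_\nu\|g_\nu\|_p^p\Big)^{1/p}.
\]
By \eqref{tails} we may replace $g_\nu$ by $G_\nu$ on both sides, with an error $O((h/\sigma)^\kappa\lambda^{-1})$. Finally, $\|G_\nu\|_p\lesssim K(\sigma)\|f_{I_\nu}\|_p$ and $\sum_\nu\|f_{I_\nu}\|_p^p\le1$. Since $\lambda^{-1}\le K(\sigma)$, we conclude that $\lambda^{-1}+\|\cR_{k,\ell}f_I\|_p\lesssim(h/\sigma)^\kappa K(\sigma)$.
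\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{decoupling}]
Let $h_j=\delta^{(2/3)^j}$, so that $h_0=\delta$ and $h_{j-1}=h_j^{3/2}\ge\delta$ for $j\geq1$. Choose $n$, depending only on $\eps$, with $(2/3)^n\le\eps$. Applying Lemma \ref{step} $n$ times, we get
\[
K(h_n)\lesssim(h_n/\delta)^\kappa K(\delta)\le\delta^{-\kappa}K(\delta).
\]
The triangle inequality gives $K(1)\le2h_n^{-1}K(h_n)$, and $h_n^{-1}\le\delta^{-\eps}$.
\end{proof}

\section{$L^2$ Estimates}\label{L2sec}

\begin{proof}[Proof of Proposition \ref{L2}]
We use the standard $T^*T$ argument. After bisecting $I$ we may assume that $|I|\le\delta/2$. Put $c(\tau,t)=m_{k,\ell}(\tau)\hat f(\tau,t)$. By \eqref{series},
\[
\|\cR_{k,\ell}f_I\|_2^2=\int_I\int_I\sum_{\tau,\tau'}c(\tau,t)\overline{c(\tau',t')}\,H(\tau,t;\tau',t')\,dt'\,dt,
\]
where $\tau$ and $\tau'$ lie in the support of $m_{k,\ell}$ and
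\[
H(\tau,t;\tau',t')=\int e^{i(\tau\cdot S(x,t)-\tau'\cdot S(x,t'))}\chi(x,t)\overline{\chi(x,t')}\,dx .
\]
This is the integral of Lemma \ref{ibp} with $b=t'$ and $\xi=(\tau'_1,\tau'_2,0)$. Since $s=t-t'$ satisfies $|s|\le\delta/2$, the bounds \eqref{support} give
\[
|\xi_3-\Gamma_3(\tau,s)|=|s|\,|\tau_2+\tfrac12s\tau_1|\ge\tfrac14\lambda\delta|s| .
\]
The right side of \eqref{far} is at most $3C_0\lambda\delta s^2$. This is at most $\frac14\lambda\delta|s|$, because $|s|\le(100C_0)^{-1}$. So the lemma applies, and
\[
|H(\tau,t;\tau',t')|\lesssim\big(1+|\tau'-(\tau_1,\tau_2+s\tau_1)|+\lambda\delta|s|\big)^{-4}.
\]
Summing over $\tau'\in\zz^2$ gives $O((1+\lambda\delta|s|)^{-2})$. Integrating this in $t'$ gives $O((\lambda\delta)^{-1})$. Since $|H|$ is symmetric, Schur's test and Parseval's identity yield
\[
\|\cR_{k,\ell}f_I\|_2^2\lesssim(\lambda\delta)^{-1}\int_I\sum_\tau|c(\tau,t)|^2\,dt\lesssim(\lambda\delta)^{-1}\|f_I\|_2^2 .\qedhere
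\]
\end{proof}

\section{$L^p$-Sobolev Estimate}\label{sobsec}

It remains to sum Proposition \ref{single} over $k$ without loss. Fix $4<q<p<\infty$ and put $\theta=1/q-1/p>0$. Let $\varphi_j$ be the indicator function of the ball $\{|x|\le2^{-j}\}$ in $\rr^3$, normalized to have integral $1$. As in \cite{PrRoSe11}, the estimate for the smaller exponent $q$ shows that $\cR_kf$ is small on average over balls much larger than $2^{-k}$.

\begin{lem}\label{average}
For $1\le j\le k$ we have $\big\|\varphi_j*|\cR_kf|\big\|_p\lesssim2^{-k/p}2^{-\theta(k-j)}\|f\|_p$.
\end{lem}

\begin{proof}
By Proposition \ref{single}, the sublinear operator $f\mapsto\varphi_j*|\cR_kf|$ has norm $O(2^{-k/q})$ on $L^q$. By the Marcinkiewicz interpolation theorem, it suffices to show that its norm on $L^\infty$ is $O(2^{-(k-j)/q})$.

Let $\|f\|_\infty\le1$, and let $B$ be a ball of radius $r=2^{-j}$. We may assume that $B$ contains a point $x_0\in U$. Let
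\[
E=\{(y',t)\in\TT^2\times I_0:\operatorname{dist}(y',S(x_0,t))\le Cr\},
\]
so that $|E|\lesssim r^2$. H\"older's inequality and Proposition \ref{single} give
\[
\frac1{|B|}\int_B|\cR_k(f\one_E)|\lesssim r^{-3/q}2^{-k/q}|E|^{1/q}\lesssim(2^kr)^{-1/q}.
\]
If $C$ is large, then $(S(x,t)-w,t)\in E$ whenever $x\in B\cap U$ and $|w|\le r$. So for $x\in B$,
\[
|\cR_k(f\one_{E^c})(x)|\lesssim\int_{|w|>r}|\check\beta_k(w)|\,dw\lesssim(2^kr)^{-1}\le(2^kr)^{-1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{goal}. Since $\cR$ is bounded on $L^p$, we may assume by density that $f$ is a trigonometric polynomial in $y'$. All sums below are then finite. The frequency $\tau=0$ contributes $\int\hat f(0,t)\chi(x,t)\,dt$, which clearly satisfies \eqref{goal}. It remains to bound $\sum_{k\ge1}\Lambda\cR_kf$ in $L^p$, where $\Lambda=(1-\Delta_x)^{1/(2p)}$.

\emph{Reduction to a positive sum.} Let $\lambda=2^k$. If $\beta_k(\tau)\neq0$ and $t\in I_0$, then $|\Gamma(\tau,t)-(\tau,0)|\le3\lambda|t|$, so $\lambda/5\le|\Gamma(\tau,t)|\le2\lambda$. For $|\xi|\notin[\lambda/10,4\lambda]$ it follows that
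\[
|\xi-\Gamma(\tau,t)|\ge\max\{\lambda/10,|\xi|/2\}.
\]
Hence \eqref{far} holds with $b=0$. Since $J_0(x)=x$, formula \eqref{series} and Lemma \ref{ibp} give
\[
|\widehat{\cR_kf}(\xi)|\lesssim_N\lambda^2(\lambda+|\xi|)^{-N}\|f\|_1,\qquad|\xi|\notin[\lambda/10,4\lambda].
\]
Let $\eta\in C_c^\infty(\rr^3\setminus0)$ equal $1$ for $1/10\le|\xi|\le4$. By the Hausdorff--Young inequality,
\[
\|\Lambda(1-\eta(2^{-k}D))\cR_kf\|_p\lesssim2^{-k}\|f\|_p ,
\]
which is summable in $k$. The convolution kernel of $\Lambda\eta(2^{-k}D)$ is bounded by $C2^{k/p}\omega_k$, where $\omega_k(x)=2^{3k}(1+2^k|x|)^{-4}$. So it suffices to prove that
\begin{equation}\label{positive}
\Big\|\sum_kF_k\Big\|_p\lesssim\|f\|_p,\qquad\text{where }F_k=2^{k/p}\,\omega_k*|\cR_kf| .
\end{equation}

\emph{Interaction of two frequencies.} Let $\tilde\beta\in C_c^\infty(\rr^2\setminus0)$ equal $1$ for $1/4\le|\tau|\le1$. Put $f_k=\tilde\beta(2^{-k}D')f$ and $\alpha_k=\|f_k\|_p$. Then $\cR_kf=\cR_kf_k$. Interpolation between $p=2$ and $p=\infty$ shows that $\sum_k\alpha_k^p\lesssim\|f\|_p^p$. Proposition \ref{single} and Lemma \ref{average} give
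\[
\|F_j\|_p\lesssim\alpha_j,\qquad\|\varphi_j*F_k\|_p\lesssim2^{-\theta(k-j)}\alpha_k\quad(j\le k).
\]
If $|x-x'|\le2^{-j}$, then $\omega_j(x)\le16\,\omega_j(x')$, and hence $F_j(x)\le16F_j(x')$. Therefore $F_j^{p-1}\lesssim\varphi_j*F_j^{p-1}$. For $j\le k$ we obtain, by H\"older's inequality,
\begin{equation}\label{pair}
\int F_kF_j^{p-1}\lesssim\int(\varphi_j*F_k)F_j^{p-1}\lesssim2^{-\theta(k-j)}\alpha_k\alpha_j^{p-1}.
\end{equation}

\emph{Summation.} Apply the mean value theorem to the $p$th powers of consecutive partial sums, and then apply H\"older's inequality with geometric weights. This gives the pointwise bound
\[
\Big(\sum_kF_k\Big)^p\le p\sum_kF_k\Big(\sum_{j\le k}F_j\Big)^{p-1}\lesssim\sum_k\sum_{j\le k}2^{\theta(k-j)/2}F_kF_j^{p-1}.
\]
Integrating, and using \eqref{pair} with $\alpha_k\alpha_j^{p-1}\le\alpha_k^p+\alpha_j^p$, we find that
\[
\Big\|\sum_kF_k\Big\|_p^p\lesssim\sum_k\sum_{j\le k}2^{-\theta(k-j)/2}(\alpha_k^p+\alpha_j^p)\lesssim\sum_k\alpha_k^p\lesssim\|f\|_p^p .
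\]
This proves \eqref{positive}, and with it the theorem.
\end{proof}

\end{document}
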